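\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mgood}{M^{\mathrm{good}}}
\newcommand{\Mbad}{M^{\mathrm{bad}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tav}{t^{*}_{\mathrm{hit}}}

\begin{document}
\title{\bf Meeting before getting trapped, without transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent stationary copies of a finite, irreducible and reversible continuous time Markov chain, and place a motionless trap at an independent stationary state. Addario-Berry, Oliveira, Peres and Sousi showed that, for transitive chains, $X$ and $Y$ meet before either is trapped with probability at least $1/4$. They conjectured that if ties count as successes, then the bound $1/3$ holds for all reversible chains. We prove the bound $8/25=0.32$ for all reversible chains. No constant above $1/3$ is possible, and the conjecture itself remains open. Our argument also gives a uniform bound when $X$ and $Y$ have different speeds. For transitive chains and a moving trap, we determine the worst-case probability within a factor of $2$ for every choice of the three speeds.
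\newline
MSC 2020 \emph{subject classifications.} Primary 60J27; secondary 60J10, 31C20.
\end{abstract}

\section{Introduction}\label{sec:intro}

Drop three particles independently on a finite graph, each according to the stationary distribution. If all three perform random walks, then the three pairs are equally likely to be the first to collide. Suppose instead that one particle is frozen and acts as a trap. Do the two moving particles still have a one in three chance of finding each other before either finds the trap?

Addario-Berry, Oliveira, Peres and Sousi~\cite{AOPS} raised this question. Meeting times of reversible chains are known to be bounded in terms of hitting times~\cite{Aldous,AldFill,Oliveira,OliveiraPeres,SousiWinkler}, which suggests that freezing the third particle should not hurt. However, those bounds involve a single time scale for the whole chain, while the race between meeting and trapping may be decided on very different scales for different starting points.

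Throughout, $P$ is an irreducible transition matrix on a finite set $\Omega$ with $|\Omega|\geq 2$, reversible with respect to its stationary distribution $\pi$. Let $X,Y,Z$ be independent continuous time chains that make $P$-steps at rates $\lambda_X,\lambda_Y,\lambda_Z\geq0$, called their \emph{speeds}. Under $\Prob$ the three initial states are independent with law $\pi$, and subscripts on $\Prob$ and $\E$ indicate deterministic initial states. As in~\cite{AOPS}, put
\[
\Mgood=\inf\{t\geq0: X_t=Y_t\},\qquad
\Mbad=\inf\{t\geq0: X_t=Z_t\text{ or }Y_t=Z_t\}.
\]
Almost surely, these times coincide only if $X_0=Y_0=Z_0$. We call $P$ \emph{transitive} if the permutations of $\Omega$ that preserve $P$ act transitively.

\subsection{Main results}

For $\lambda_X=\lambda_Y=1$ and $\lambda_Z=0$, it is proved in~\cite[Theorem~1.2]{AOPS} that $\Prob(\Mgood<\Mbad)\geq1/4$ when $P$ is transitive. Conjecture~1.5 of that paper asserts that
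\begin{equation}\label{eq:conj}
\Prob(\Mgood\leq\Mbad)\geq 1/3\qquad\text{for every reversible }P.
\end{equation}
An example of Holroyd~\cite[Section~6]{AOPS} shows that $1/3$ cannot be increased, even for transitive chains. We know of no published positive lower bound that covers all reversible chains. Our main result removes the transitivity assumption and comes within four percent of the conjectured constant.

\begin{theorem}\label{thm:main}
Let $\lambda_X=\lambda_Y=1$ and $\lambda_Z=0$. For every finite, irreducible and reversible chain,
\[
\Prob(\Mgood\leq\Mbad)\geq\frac{8}{25}.
\]
More precisely,
\begin{equation}\label{eq:strict}
\Prob(\Mgood<\Mbad)\geq\frac{8}{25}\,\Prob(X_0,Y_0,Z_0\text{ are distinct})+\Prob(X_0=Y_0\neq Z_0).
\end{equation}
\end{theorem}

Thus the best universal constant in~\eqref{eq:conj} lies in $[8/25,1/3]$. We do not prove~\eqref{eq:conj}; Section~\ref{sec:gap} identifies an estimate that would give it.

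\begin{remark}
Ties have to be counted in a universal bound, because $\pi$ may be almost a point mass. If $\pi$ is uniform on $n$ states, then the right hand side of~\eqref{eq:strict} equals $1/4$ for $n=2$ and is at least $\frac{8}{25}(1-n^{-2})>\frac14$ for $n\geq3$. So Theorem~\ref{thm:main} contains~\cite[Theorem~1.2]{AOPS}, and improves it for transitive chains with three or more states.
\end{remark}

When the trap moves, a universal bound can fail: by~\cite[Theorem~1.4]{AOPS} there is none for the speeds $(\lambda_X,\lambda_Y,\lambda_Z)=(1,0,1)$. With a motionless trap this never happens, whatever the other two speeds are.

\begin{theorem}\label{thm:unequal}
Let $\lambda_X=1$, $0\leq\lambda_Y\leq1$ and $\lambda_Z=0$. For every finite, irreducible and reversible chain,
\[
\Prob(\Mgood\leq\Mbad)\geq\frac{4(1+\lambda_Y)}{25}.
\]
\end{theorem}

Finally we consider transitive chains with a moving trap. For $\lambda_X=1\geq\lambda_Y$, the lower bound on $\Prob(\Mgood<\Mbad)$ in~\cite[Theorem~1.3]{AOPS} is $\frac{1}{4752}(\sqrt{1+\lambda_Z}+\sqrt{\lambda_Y+\lambda_Z})^{-2}$. Write $\tau_y$ for the hitting time of $y$ by a single chain of speed $1$, and set
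\[
\thit=\max_{x,y}\E_x[\tau_y],\qquad \tav=\max_y\sum_x\pi(x)\E_x[\tau_y].
\]

\begin{theorem}\label{thm:transitive}
Suppose that $P$ is transitive and $\lambda_X+\lambda_Y>0$. With $\Lambda=\lambda_X+\lambda_Y+\lambda_Z$,
\[
\Prob(\Mgood<\Mbad)\geq\frac{\tav}{\thit}\cdot\frac{\lambda_X+\lambda_Y}{2\Lambda}\geq\frac{\lambda_X+\lambda_Y}{4\Lambda}.
\]
\end{theorem}

On the complete graph with $n$ vertices, $\tav/\thit=1-1/n$ and the probability tends to $(\lambda_X+\lambda_Y)/(2\Lambda)$ as $n\to\infty$. Hence the first bound is asymptotically attained, and the second is within a factor of $2$ of the worst case for all speeds.

We close the introduction with an outline of the proofs. Both arguments split the Dirichlet form of a product chain into slices, in each of which only one particle moves. For Theorem~\ref{thm:transitive}, this gives a bound on the expected time of the first collision, which we feed into the martingale of~\cite{AOPS}.

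For Theorems~\ref{thm:main} and~\ref{thm:unequal}, fix the trap at $z$ and let $f_t(x)=\Prob_x(\tau_z>t)$. We bound the probability of meeting from below by an integral over $t$ of energies on $\Omega^2$, weighted by $\max\{f_t(x),f_t(y)\}^{-2}$. The weight puts all time scales on the same footing. It also creates a negative term, most of which is absorbed by a Hardy inequality. What remains is a quantity attached to each triple of states. We show that its values for the three possible positions of the trap within the triple add up to at least $24/25$.

\section{Transitive chains with a moving trap}\label{sec:transitive}

We begin with Theorem~\ref{thm:transitive}, whose short proof shows the slicing in its simplest form. The following notation is used in the rest of the paper as well.

Let $L=P-I$ and $c(x,x')=\pi(x)P(x,x')$. The Dirichlet form of the chain is
\[
\cE(f,g)=\sum_x\pi(x)(-Lf)(x)\,g(x)=\sum_{\{x,x'\}}c(x,x')\,(f(x)-f(x'))(g(x)-g(x')).
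\]
For functions on $\Omega^2$ or $\Omega^3$, let $L_i$ denote $L$ acting in the $i$-th variable. Let $\cE_i$ denote $\cE$ taken in the $i$-th variable and averaged over the remaining variables with respect to $\pi$. Each $\cE_i$ is symmetric and positive semidefinite. We write $S=\Mgood\wedge\Mbad$.

In this section $P$ is transitive. Then $H(x,y)=\E_x[\tau_y]$ is symmetric (see~\cite[Chapter~7]{AldFill} or~\cite[Lemma~2.1]{AOPS}), and $\sum_x\pi(x)H(x,y)=\tav$ for all $y$. Averaging $H(x,y)\leq H(x,w)+H(w,y)$ over $w$ gives $\thit\leq2\tav$. Define
\[
r(x,y,z)=\tfrac12\bigl(H(x,y)+H(x,z)-H(y,z)\bigr).
\]
This function has mean $\tav/2$ under $\pi^{\otimes3}$. It vanishes when $x\in\{y,z\}$, and $-L_1r=1$ otherwise.

\begin{lemma}\label{lem:firstcollision}
Under the assumptions of Theorem~\ref{thm:transitive}, $\E[S]\leq\tav/(2\Lambda)$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $W(x,y,z)=\E_{x,y,z}[S]$, which is finite. It vanishes whenever two coordinates agree, and elsewhere $-(\lambda_XL_1+\lambda_YL_2+\lambda_ZL_3)W=1$. Multiplying by $W$ and averaging gives
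\begin{equation}\label{eq:energyW}
\E[S]=\lambda_X\cE_1(W,W)+\lambda_Y\cE_2(W,W)+\lambda_Z\cE_3(W,W).
\end{equation}
Both $W$ and $r$ vanish when $x\in\{y,z\}$, so $\cE_1(r,W)=\E[S]$ and $\cE_1(r,r)=\tav/2$. By Cauchy--Schwarz, $\cE_1(W,W)\geq2\E[S]^2/\tav$. Permuting the arguments of $r$ gives the same bound for $\cE_2(W,W)$ and $\cE_3(W,W)$. Substituting in~\eqref{eq:energyW} proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:transitive}]
We use the process $G_t=r(Z_t,X_t,Y_t)$, as in~\cite[Section~2]{AOPS}. Before time $S$, the drifts of $H(X_t,Z_t)$, $H(Y_t,Z_t)$ and $H(X_t,Y_t)$ are $-(\lambda_X+\lambda_Z)$, $-(\lambda_Y+\lambda_Z)$ and $-(\lambda_X+\lambda_Y)$, respectively. So $G_t+\lambda_Zt$, stopped at $S$, is a martingale. Optional stopping and Lemma~\ref{lem:firstcollision} give
\[
\E[G_S]=\frac{\tav}{2}-\lambda_Z\E[S]\geq\frac{\tav}{2}\cdot\frac{\lambda_X+\lambda_Y}{\Lambda}.
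\]
If $\Mbad\leq\Mgood$, then $G_S=0$. Otherwise $G_S=H(X_S,Z_S)\leq\thit$. This proves the first inequality, and the second follows from $\thit\leq2\tav$.
\end{proof}

\section{Energy estimates for a fixed trap}\label{sec:tools}

From now on $P$ is an arbitrary irreducible reversible matrix. In this section we fix a state $z$, write $\Omega_z=\Omega\setminus\{z\}$, and put
\[
v(x,y)=\Prob_x(\tau_y<\tau_z)\qquad(x\in\Omega,\ y\in\Omega_z).
\]

\begin{definition}
A \emph{potential} is a function $f$ on $\Omega$ such that $f(z)=0$, and $f>0$ and $Lf\leq0$ on $\Omega_z$. Its \emph{charge} is $\nu_f(x)=-\pi(x)Lf(x)\geq0$, for $x\in\Omega_z$.
\end{definition}

By optional stopping, every potential satisfies
\begin{equation}\label{eq:harnack}
f(y)\geq v(y,x)\,f(x)\qquad(x,y\in\Omega_z).
\end{equation}
Our estimates are expressed through the bounded function
\begin{equation}\label{eq:psi}
\psi(v,\sigma)=v-(1-\sigma)_++(1-v)^2\bigl(1-\max\{\sigma,\tfrac3{10}\}\bigr)_+
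\qquad(0\leq v\leq1,\ \sigma\geq0).
\end{equation}
Note that $\psi(v,\sigma)=v$ for $\sigma\geq1$.

\subsection{A Hardy inequality}

To have a chain rule available, we use the classical device of replacing edges by intervals (see, e.g.,~\cite{Varopoulos}). Let $\Gamma$ be the metric graph with vertex set $\Omega$ and a unit interval $e$ for each pair of distinct states with $c(x,x')>0$. We write $\int g=\sum_e c(e)\int_e g$, and $\nabla$ for the derivative along edges. Derivatives always occur in pairs, so the orientation of the edges is immaterial. If $f$ is affine on each edge and $g$ is Lipschitz on $\Gamma$, then
\begin{equation}\label{eq:cable}
\int\nabla f\,\nabla g=\cE(f,g),
\end{equation}
where on the right both functions are restricted to $\Omega$. In particular, if $s$ is a potential, extended affinely along edges, and $g$ is Lipschitz with $g(z)=0$, then
\begin{equation}\label{eq:parts}
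\int\nabla s\,\nabla g=\sum_{x\in\Omega_z}\nu_s(x)\,g(x).
\end{equation}
On each edge $s$ is constant or strictly monotone. So the chain rule may be applied, in such integrals, to piecewise smooth functions of $s$.

The next lemma is an instance of the standard way of deriving Hardy inequalities from positive supersolutions; see~\cite{KPP} for that method on graphs.

\begin{lemma}\label{lem:hardy}
Let $s$ be a potential, extended affinely to $\Gamma$, and let $\delta$ be Lipschitz on $\Gamma$ with $\delta(z)=0$. Then
\[
\int(\nabla\delta)^2\geq\int\one\{1<s<\tfrac{10}3\}\,\delta^2\,\frac{(\nabla s)^2}{s^2}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $\omega(r)=r$ on $[0,1]$. On $[1,10/3]$ let
\[
\omega(r)=\tfrac{2}{\sqrt3}\,r^{1/2}\cos\Bigl(\tfrac{\sqrt3}{2}\log r-\tfrac\pi6\Bigr),
\quad\text{so that}\quad
\omega'(r)=\tfrac{2}{\sqrt3}\,r^{-1/2}\cos\Bigl(\tfrac{\sqrt3}{2}\log r+\tfrac\pi6\Bigr)
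\]
and $\omega''=-\omega/r^2$. (Here $\pi$ is the number.) Continue $\omega$ affinely beyond $10/3$ as a $C^1$ function. Since $\log(10/3)<1.205<2\pi/(3\sqrt3)$, both $\omega$ and $\omega'$ are positive on $(0,\infty)$. Thus $\gamma=\omega'/\omega$ is positive and locally Lipschitz on $(0,\infty)$, and
\[
\gamma'(r)+\gamma(r)^2=-r^{-2}\,\one\{1<r<\tfrac{10}3\}\qquad(r\neq1,\tfrac{10}{3}).
\]
Near $z$ we have $\gamma(s)=1/s$ and $\delta=O(s)$. Hence $g=\gamma(s)\delta^2$, with $g(z)=0$, is Lipschitz and nonnegative. By~\eqref{eq:parts},
\[
0\leq\int\Bigl(2\gamma(s)\delta\,\nabla\delta\,\nabla s+\gamma'(s)\delta^2(\nabla s)^2\Bigr)
\leq\int(\nabla\delta)^2+\int\bigl(\gamma(s)^2+\gamma'(s)\bigr)\delta^2(\nabla s)^2.\qedhere
\]
\end{proof}

\subsection{One moving particle}

The following estimate will be applied to each slice of the product chain.

\begin{lemma}\label{lem:slice}
Let $y\in\Omega_z$ and let $s$ be a potential with $s(y)=1$. Let $U$ be a function on $\Omega$ with $0\leq U\leq s$ and $U(y)=1$. Then
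\[
\cE\Bigl(U,\frac{U}{\max\{s,1\}^2}\Bigr)\geq\sum_{x\in\Omega_z}\nu_s(x)\,\psi\Bigl(v(x,y),\frac1{s(x)}\Bigr).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $v=v(\cdot,y)$, and extend $s$, $U$ and $v$ affinely to $\Gamma$. The inequalities $0\leq U\leq s$ persist. On $\Gamma$, define $\bar s=\max\{s,1\}$ and $\zeta=U/\bar s$. Then $0\leq\zeta\leq1$, $\zeta(y)=1$ and $\zeta(z)=0$. By~\eqref{eq:cable}, the quantity to be bounded is
\begin{equation}\label{eq:Q}
Q:=\int\nabla(\bar s\zeta)\,\nabla(\zeta/\bar s)=\int(\nabla\zeta)^2-\int\one\{s>1\}\,\zeta^2\,\frac{(\nabla s)^2}{s^2}.
\end{equation}
Let $a=\cE(v,v)$. Since $v$ is harmonic off $\{y,z\}$, with $v(y)=1$ and $v(z)=0$,
\begin{equation}\label{eq:partsv}
\int\nabla v\,\nabla g=a\,g(y)\qquad\text{for Lipschitz $g$ with $g(z)=0$.}
\end{equation}
The function $\delta=\zeta-v$ vanishes at $y$ and $z$, so $\int(\nabla\zeta)^2=a+\int(\nabla\delta)^2$. Apply Lemma~\ref{lem:hardy} to $\delta$. In~\eqref{eq:Q} we then use
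\[
\zeta^2-\delta^2=v(2\zeta-v)\leq1-(1-v)^2
\]
where $1<s<10/3$, and $\zeta^2\leq1$ where $s\geq10/3$. With $\bar v=1-v$, the result is
\begin{equation}\label{eq:threeterms}
Q\geq a-\int\one\{s>1\}\frac{(\nabla s)^2}{s^2}+\int\one\{1<s<\tfrac{10}3\}\,\bar v^2\,\frac{(\nabla s)^2}{s^2}.
\end{equation}

It remains to express the three terms through the charge. Taking $g=v$ in~\eqref{eq:parts} and $g=s$ in~\eqref{eq:partsv} gives
\begin{equation}\label{eq:term1}
a=\sum_{x\in\Omega_z}\nu_s(x)\,v(x).
\end{equation}
Taking $g=1-1/\bar s$ in~\eqref{eq:parts} gives
\begin{equation}\label{eq:term2}
\int\one\{s>1\}\frac{(\nabla s)^2}{s^2}=\sum_{x\in\Omega_z}\nu_s(x)\Bigl(1-\frac1{s(x)}\Bigr)_+.
\end{equation}
For the last term, set
\[
k(r)=\int_0^r\one\{1<t<\tfrac{10}3\}\,\frac{dt}{t^2}=\bigl(1-\max\{\tfrac1r,\tfrac3{10}\}\bigr)_+,
\qquad K(r)=\int_0^rk(t)\,dt\geq0.
\]
The function $\bar vK(s)$ vanishes at $y$ and $z$. So~\eqref{eq:partsv} yields
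\[
\int\bar v\,k(s)\,\nabla\bar v\,\nabla s=-\int K(s)(\nabla\bar v)^2\leq0.
\]
Now~\eqref{eq:parts} with $g=\bar v^2k(s)$ shows that
\begin{equation}\label{eq:term3}
\sum_{x\in\Omega_z}\nu_s(x)\,\bar v(x)^2k(s(x))
=\int\bar v^2k'(s)(\nabla s)^2+2\int\bar v\,k(s)\,\nabla\bar v\,\nabla s
\leq\int\bar v^2k'(s)(\nabla s)^2.
\end{equation}
The integral on the right is the last term of~\eqref{eq:threeterms}. Inserting~\eqref{eq:term1}--\eqref{eq:term3} in~\eqref{eq:threeterms} and comparing with~\eqref{eq:psi} completes the proof.
\end{proof}

\subsection{Two moving particles}

Let the speeds be $\lambda_X=1$, $\lambda_Y=\lambda\in[0,1]$ and $\lambda_Z=0$, and define
\[
h(x,y)=\Prob_{x,y,z}(\Mgood<\Mbad).
\]

\begin{lemma}\label{lem:pair}
For every potential $f$,
\begin{multline*}
\sum_{x,y\in\Omega_z}\nu_f(x)\,\pi(y)f(y)\bigl(h(x,y)+\lambda h(y,x)\bigr)\\
\geq(1+\lambda)\sum_{x,y\in\Omega_z}\nu_f(x)\,\pi(y)f(y)\,\psi\Bigl(v(x,y),\frac{f(y)}{f(x)}\Bigr).
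\end{multline*}
\end{lemma}

\begin{proof}[\bf Proof]
The pair $(X,Y)$ has generator $L_1+\lambda L_2$ and Dirichlet form $\cD=\cE_1+\lambda\cE_2$. The time $S$ is almost surely finite, and it is the hitting time of
\[
B=\{(x,y):\ x=y\text{ or }x=z\text{ or }y=z\}.
\]
Define
\[
F(x,y)=f(x)f(y),\qquad u(x,y)=\E_{x,y,z}[F(X_S,Y_S)],\qquad
\Phi(x,y)=\frac{u(x,y)}{\max\{f(x),f(y)\}^2},
\]
with $\Phi(z,z)=0$. Off $B$, the function $F$ is superharmonic for the pair, while $u$ and $h$ are harmonic. In particular $0\leq u\leq F$. On $B$ we have $u=F$ and $\Phi=h$.

The form $\cD$ vanishes when one argument is harmonic off $B$ and the other is zero on $B$. Thus $\cD(F-u,h)=0$ and $\cD(u,h-\Phi)=0$, which gives
\begin{equation}\label{eq:swap}
\cD(F,h)=\cD(u,\Phi).
\end{equation}
Since $h$ vanishes when either of its arguments is $z$, the left hand side of~\eqref{eq:swap} is the left hand side of the lemma.

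To bound $\cD(u,\Phi)$, fix $y\in\Omega_z$ and put $s=f/f(y)$ and $U=u(\cdot,y)/f(y)^2$. These satisfy the assumptions of Lemma~\ref{lem:slice}. Moreover $\Phi(\cdot,y)=U/\max\{s,1\}^2$ and $\nu_s=\nu_f/f(y)$. Therefore
\[
\cE\bigl(u(\cdot,y),\Phi(\cdot,y)\bigr)\geq f(y)\sum_{x\in\Omega_z}\nu_f(x)\,\psi\Bigl(v(x,y),\frac{f(y)}{f(x)}\Bigr).
\]
The slice $y=z$ contributes zero. Averaging over $y$ gives a lower bound for $\cE_1(u,\Phi)$. The same argument with $U=u(y,\cdot)/f(y)^2$ gives the same lower bound for $\cE_2(u,\Phi)$, and the lemma follows.
\end{proof}

\section{The 8/25 lower bound}\label{sec:main}

We now apply Lemma~\ref{lem:pair} to survival probabilities and average over the position of the trap. For a trap at $z$, let $f_t(x)=\Prob_x(\tau_z>t)$. A dot denotes differentiation in $t$. On $\Omega_z$ we have $f_t>0$ and $Lf_t=\dot f_t\leq0$, so $f_t$ is a potential with charge $-\pi\dot f_t$. For $x,y\in\Omega_z$, define
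\begin{equation}\label{eq:I}
I_z(x,y)=\int_0^\infty\Bigl[-\dot f_t(x)f_t(y)\,\psi\Bigl(v(x,y),\frac{f_t(y)}{f_t(x)}\Bigr)
-\dot f_t(y)f_t(x)\,\psi\Bigl(v(y,x),\frac{f_t(x)}{f_t(y)}\Bigr)\Bigr]dt.
\end{equation}
This is symmetric in $x$ and $y$, and $I_z(x,x)=1$.

We compare $I_z(x,y)$ with a quantity that does not involve time. For $v,w\in[0,1]$, let
\[
\phi(v,w)=\frac{vw}{v+w-vw},\qquad\text{with }\phi(0,0)=0.
\]
The comparison rests on the following elementary inequality, which is proved in Section~\ref{sec:elementary}.

\begin{lemma}\label{lem:elementary}
Let $0\leq v\leq1$ and $0\leq w\leq\sigma\leq1$. Then
\[
D:=w-\phi(v,w)+\frac\sigma2\bigl(\psi(v,\sigma)-w\bigr)\geq-\frac1{50}.
\]
If in addition $v,w\geq1/2$, then $D\geq0$.
\end{lemma}

\begin{lemma}\label{lem:triple}
For any three distinct states $x,y,z$,
\[
I_z(x,y)+I_x(y,z)+I_y(z,x)\geq\frac{24}{25}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
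Let $v=\Prob_x(\tau_y<\tau_z)$ and $w=\Prob_y(\tau_x<\tau_z)$. Put $m=\phi(v,w)$ if $v,w\geq1/2$, and $m=\phi(v,w)-1/50$ otherwise. We first show that
\begin{equation}\label{eq:Ilower}
I_z(x,y)\geq m.
\end{equation}
Write $\alpha(t)=f_t(x)$ and $\beta(t)=f_t(y)$, and define
\[
\Theta=\begin{cases}
w\alpha\beta+(m-w)\alpha^2&\text{when }\beta\leq\alpha,\\
v\alpha\beta+(m-v)\beta^2&\text{when }\alpha\leq\beta.
\end{cases}
\]
The two formulas agree when $\alpha=\beta$. Since $\alpha$ and $\beta$ are analytic, $\Theta$ is continuous and piecewise $C^1$ on bounded intervals. Also $\Theta(0)=m$, and $\Theta(t)\to0$ as $t\to\infty$.

Consider an interval on which $\beta\leq\alpha$. By~\eqref{eq:harnack}, the ratio $\sigma=\beta/\alpha$ lies in $[w,1]$. Lemma~\ref{lem:elementary} gives $w\sigma+2(m-w)\leq\sigma\psi(v,\sigma)$. Using $\dot\alpha\leq0$ and $\psi(w,\alpha/\beta)=w$, we obtain
\[
-\dot\Theta=-\dot\alpha\,\alpha\bigl(w\sigma+2(m-w)\bigr)-\dot\beta\,\alpha\,w
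\leq-\dot\alpha\,\beta\,\psi(v,\beta/\alpha)-\dot\beta\,\alpha\,\psi(w,\alpha/\beta).
\]
The right hand side is the integrand in~\eqref{eq:I}. Exchanging the roles of $x$ and $y$ gives the same bound on intervals where $\alpha\leq\beta$. Integration proves~\eqref{eq:Ilower}.

Next we reduce the network to a triangle, a standard operation (see~\cite[Chapter~2]{LyonsPeres}). Let $C_{xy}$ be $\pi(x)$ times the probability that the discrete time chain started at $x$ makes its next visit to $\{x,y,z\}$ at $y$. Define $C_{xz}$, $C_{yz}$ and so on in the same way. Reversing paths shows that these numbers are symmetric in their indices. By the Markov property,
\[
v=\frac{C_{xy}}{C_{xy}+C_{xz}},\qquad w=\frac{C_{xy}}{C_{xy}+C_{yz}},
\qquad\text{and hence}\qquad
\phi(v,w)=\frac{C_{xy}}{C_{xy}+C_{xz}+C_{yz}}.
\]
So the values of $\phi$ for the three positions of the trap add up to $1$. If $C_{xy}$ is the largest of the three conductances, then $v,w\geq1/2$. Therefore the loss of $1/50$ in~\eqref{eq:Ilower} occurs for at most two of the three positions.
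\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:unequal}]
Let $\lambda=\lambda_Y\in[0,1]$ and fix $z$. For $x,y\in\Omega_z$, put
\[
\rho(x,y)=\int_0^\infty-\dot f_t(x)f_t(y)\,dt,\qquad\text{so that}\qquad\rho\geq0,\quad\rho(x,y)+\rho(y,x)=1.
\]
Apply Lemma~\ref{lem:pair} to $f_t$ and integrate over $t$. Exchanging the names of $x$ and $y$ in the term containing $h(y,x)$, and symmetrizing the right hand side, we find
\[
\sum_{x,y\in\Omega_z}\pi(x)\pi(y)\,h(x,y)\bigl(\rho(x,y)+\lambda\rho(y,x)\bigr)
\geq\frac{1+\lambda}{2}\sum_{x,y\in\Omega_z}\pi(x)\pi(y)\,I_z(x,y).
\]
As $\lambda\leq1$, the left hand side is at most $\Prob(\Mgood<\Mbad\mid Z_0=z)$.

Now multiply by $\pi(z)$ and sum over $z$. The terms with $x=y$ have $I_z(x,x)=1$. For distinct $x,y,z$, the weight $\pi(x)\pi(y)\pi(z)$ is invariant under cyclic permutations, so Lemma~\ref{lem:triple} applies. This gives
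\[
\Prob(\Mgood<\Mbad)\geq\frac{1+\lambda}{2}\Bigl(\frac8{25}\,\Prob(X_0,Y_0,Z_0\text{ are distinct})+\Prob(X_0=Y_0\neq Z_0)\Bigr),
\]
which is~\eqref{eq:strict} when $\lambda=1$.

Finally, the probability that exactly two initial states agree is $3\,\Prob(X_0=Y_0\neq Z_0)$, and $\Mgood=\Mbad=0$ when all three agree. Since $8/25<1/3$, adding the probability of the latter event yields
\[
\Prob(\Mgood\leq\Mbad)\geq\frac{1+\lambda}{2}\cdot\frac8{25}.\qedhere
\]
\end{proof}

\subsection{The elementary inequality}\label{sec:elementary}

\begin{proof}[\bf Proof of Lemma~\ref{lem:elementary}]
Put $d=1-v$. Then
\begin{equation}\label{eq:wphi}
w-\phi(v,w)=\frac{w^2d}{v+wd},\qquad
\psi(v,\sigma)=\sigma-d+d^2\bigl(1-\max\{\sigma,\tfrac3{10}\}\bigr),
\end{equation}
where the fraction is read as $0$ if $v=w=0$. Since $v+wd\leq1$ and $\psi(v,\sigma)\geq\sigma-d$,
\begin{equation}\label{eq:crude}
D\geq w^2d+\frac\sigma2(\sigma-d-w)=dw\bigl(w-\tfrac12\bigr)+\tfrac12(\sigma-w)(\sigma-d).
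\end{equation}
If $v,w\geq1/2$, then $\sigma\geq w\geq1/2\geq d$, and so $D\geq0$. This is the second assertion.

For the first assertion, suppose to begin with that $d\leq1/4$. The middle expression in~\eqref{eq:crude} is then nonincreasing in $w\in[0,\sigma]$. Hence $D\geq d\sigma(\sigma-\frac12)\geq-d/16\geq-1/64$.

From now on let $d\geq1/4$. Expanding $(wd-\theta(v+wd))^2\geq0$ shows that, for every real $\theta$,
\[
w-\phi(v,w)\geq(2\theta-\theta^2)w-\theta^2v/d.
\]
With $\theta=3\sigma/10$ we have $2\theta-\theta^2\geq\sigma/2$ and $\theta^2\leq\sigma^2/10$. Consequently
\begin{equation}\label{eq:now}
D\geq\frac\sigma2\,\psi(v,\sigma)-\frac{v\sigma^2}{10d}.
\end{equation}
There are two cases.

\emph{Case $\sigma\geq3/10$.} Here $\psi(v,\sigma)=v((1+d)\sigma-d)$. Let $b(d)=\frac{1+d}2-\frac1{10d}$. This function is concave, and it equals $9d/10$ at $d=1/4$ and at $d=1$. So $b(d)\geq9d/10$ on $[1/4,1]$. By~\eqref{eq:now} and $vd\leq1/4$,
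\[
D\geq v\Bigl(b(d)\sigma^2-\frac{d\sigma}2\Bigr)\geq-\frac{vd^2}{16\,b(d)}\geq-\frac{5vd}{72}\geq-\frac5{288}>-\frac1{50}.
\]

\emph{Case $\sigma\leq3/10$.} Here $\psi(v,\sigma)=\sigma-\kappa$, where $\kappa=d(1-\frac7{10}d)$. By~\eqref{eq:now},
\[
D\geq\frac{6d-1}{10d}\,\sigma^2-\frac{\kappa\sigma}2\geq-\frac{5d\kappa^2}{8(6d-1)}.
\]
So it is enough to check that $5d\kappa^2\leq\frac4{25}(6d-1)$. If $d\geq1/2$, then $\kappa\leq5/14$ gives
\[
5d\kappa^2\leq\tfrac{125}{196}\,d\leq\tfrac{16}{25}\,d\leq\tfrac4{25}(6d-1).
\]
If $1/4\leq d\leq1/2$, we use $d(1-\frac7{10}d)^2\leq\frac{40}{189}$, the maximum being attained at $d=10/21$. This gives $5d\kappa^2\leq\frac{200}{189}d^2\leq1.06\,d^2$. The inequality $1.06\,d^2\leq\frac4{25}(6d-1)$ holds at $d=1/4$ and at $d=1/2$, and therefore in between by convexity.
\end{proof}

\section{The remaining gap to 1/3}\label{sec:gap}

Conjecture~\eqref{eq:conj} would follow if Lemma~\ref{lem:pair}, for $\lambda=1$, held with $\psi$ replaced by
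\[
\psi_0(v,\sigma)=v\min\{\sigma,1\}.
\]
To see this, it suffices to check that the quantity $D$ of Lemma~\ref{lem:elementary} becomes nonnegative, that is,
\[
w-\phi(v,w)\geq\frac\sigma2(w-v\sigma)\qquad(0\leq w\leq\sigma\leq1).
\]
This is clear when $w\leq v\sigma$. Otherwise $v+wd\leq2w/\sigma$, and~\eqref{eq:wphi} gives $w-\phi(v,w)\geq\sigma wd/2\geq\sigma(w-v\sigma)/2$. The proof of Lemma~\ref{lem:triple} would then give $1$ in place of $24/25$.

We do not know whether this stronger form of Lemma~\ref{lem:pair} is true. It cannot be obtained one slice at a time by our argument, because Lemma~\ref{lem:slice} is false for $\psi_0$. For an example, take the path $y,z,x_1,x_2$ with conductances proportional to $1,1,\frac14$, and let $s=(1,0,1,5)$ and $U=(1,0,\frac12,5)$. In units of the first conductance, the left hand side of Lemma~\ref{lem:slice} is $73/80$. The right hand side is $72/80$ with $\psi$, but it is $1$ with $\psi_0$. A proof of~\eqref{eq:conj} along these lines would therefore need more information about the slices of $u$ than their boundary values and the bounds $0\leq u\leq F$.

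\end{document}
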